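# Spectral density and free energy from a finite number of vicinities

Claude

*Autonomous unpublished manuscript*

We determine the accuracy of two ways of approximating the spectral density of Ising ferromagnets. On a hypercubic lattice, the best polynomial of degree $\ell$ has an error of order $\ell^{-2}$ and freezes at the inverse temperature $(\ln\ell)/q+O(1)$, where $q$ is the number of neighbors. Our main result is a convergent form of the n-vicinity method. For any ferromagnet, the first $k$ vicinities of the ground state give explicit upper and lower bounds for the free energy and for the exponent of the spectral density. The bounds differ by at most $1/(k+1)$ at every temperature, and no method using the same data can guarantee less than $(\ln 2)/(k+1)$. In dimension $d$, $r$ energy moments give the accuracy $\min(d,\ln r)/r$. The approximation never freezes, and in the planar case it recovers the logarithmic peak of the heat capacity.

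## 1. Introduction

Let $D(E)$ be the number of states of $N$ spins with energy $E$ per spin. Then $Z_N(\beta)=\sum_E D(E)e^{-\beta NE}$. For large $N$ we have $D(E)\approx\exp(N\Psi(E))$, so every approximation of the exponent $\Psi$ yields an approximation of the free energy.

Litinskii and Kryzhanovsky [1] compared two such approximations. The first replaces $\Psi$ by a polynomial. They observed that its slope at the ground-state energy is finite, so that the system freezes at a nonzero temperature. The fits they examined also gave a false transition of the first kind.

The second is the n-vicinity method. It groups the states by the number $n$ of flipped spins and replaces the energy distribution in each group by a Gaussian. It works well on the cubic lattice and fails on the planar one, and the authors of [1] proposed to extend it by using higher moments. In the later study [2], the third moment made the critical temperatures worse unless it was multiplied by a fitted constant, and the method remained inapplicable for $d=1,2$. These works give no rigorous error bounds.

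Here we carry out the proposed extension for all dimensions and temperatures. Instead of correcting the Gaussian, we use the moments to reconstruct the smallest vicinities exactly. The Lee–Yang theorem [3] then controls the contribution of all the others.

The use of this theorem to bound thermodynamic functions from their activity series is due to earlier authors, notably Bessis, Drouffe and Moussa [4]. Liu, Sinclair and Srivastava [5] truncate the series at nonzero field. Applied at a suitably small field, that truncation would give an error of order $(\ln k)/k$. At zero field, our lower bound for the free energy is the Carneiro–Vaaler inequality for $\ln|1-e^{i\theta}|$ [6]. To our knowledge, the matching upper bound, its optimality and the exact asymptotics of the error are new.

In Section 2, we find the accuracy and the freezing point of polynomial approximations. In Section 3, we construct the bounds for an arbitrary ferromagnet and show that their rate is optimal. In Section 4, we treat the planar, cubic and higher-dimensional lattices, including the derivatives. Section 5 contains the discussion. One limit is calculated in the Appendix.

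**Notations.** We take symmetric couplings $T_{ij}\ge0$, with $T_{ii}=0$, and put

$$E(\mathbf s)=-\frac1{2N}\sum_{i,j}T_{ij}s_is_j,\qquad f(\beta,h)=-\frac1N\ln\sum_{\mathbf s}e^{-\beta NE(\mathbf s)+h\sum_i s_i}.$$

The ground state $(1,\dots,1)$ has energy $E_0$. The vicinity $\Omega_n$ consists of the states with $n$ negative spins, and $D^{(n)}(E)$ counts those of energy $E$. We write $f(\beta)=f(\beta,0)$ and, as in [1], define the exponent by the Legendre transform

$$\Psi(E)=\inf_{\beta\ge0}\,[\beta E-f(\beta)],\qquad E_0\le E\le0 .$$

The hypercubic model has unit nearest-neighbor couplings, periodic boundary conditions, $q=2d$ and $E_0=-d$. For it we take $N\to\infty$ and continue $\Psi$ and $f$ as even functions. The constants $c,C>0$ depend only on $d$.

## 2. Hypercubic Ising model: approximation by polynomials

In this Section $d\ge2$. We first derive two properties of the exact exponent and then apply them to polynomials.

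### 2.1. Exact spectral density: general formulas

We use three known facts.

- The internal energy $U=f'$ is continuous [7].
- The spontaneous magnetization $M_*(\beta)$ is continuous [7, 8] and tends to 1 as $\beta\to\infty$.
- The low-temperature expansion [9] gives

$$g(\beta):=\beta E_0-f(\beta)=e^{-2q\beta}\bigl(1+O(e^{-4\beta})\bigr).\tag{2.1}$$

We have $\Psi(E_0+x)=\inf_\beta[\beta x+g(\beta)]$, and the minimizing $\beta$ tends to infinity as $x\to0$. Hence

$$\Psi(E_0+x)=y(1-\ln y)+o(y),\qquad y=x/2q\to0 .\tag{2.2}$$

Next we bound the curvature. On an even torus, fix the spins of the odd sublattice. The even spins are then independent, and the conditional variance of $NE$ equals $\sum_{i\ \mathrm{even}}\sigma_i^2\cosh^{-2}(\beta\sigma_i)$, where $\sigma_i$ is the sum of the neighbors of spin $i$. We have $|\sigma_i|\le q$, and $\langle\sigma_i^2\rangle\ge q$ by the Griffiths inequality. Therefore $-f''\ge\frac q2e^{-2q\beta}$, and the integrated form of this inequality survives the limit $N\to\infty$.

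Since $g$ is convex and positive, $U-E_0=-g'(\beta)\le g(\beta-1)$ for $\beta\ge1$. By (2.1), $U-E_0\le Ce^{-2q\beta}$ for all $\beta\ge0$. The function $\Psi'$ is the inverse of $U$. It is therefore locally Lipschitz, and almost everywhere

$$0\le-\Psi''(E)\le\frac{C}{E_0^2-E^2}.\tag{2.3}$$

### 2.2. Accuracy and freezing point

For a polynomial $p$, let $\varepsilon(p)=\|p-\Psi\|$, where the norm is the maximum over $[E_0,|E_0|]$. The ground state minimizes $\beta E-p(E)$ exactly when $\beta$ is at least

$$\beta_{fr}(p)=\sup_{E>E_0}\frac{p(E)-p(E_0)}{E-E_0}.$$

**Theorem 1.** *Let $\ell\ge2$. Every polynomial $p$ of degree at most $\ell$ satisfies*

$$\varepsilon(p)\ge c\,\ell^{-2},\qquad \Bigl|\beta_{fr}(p)-\frac{\ln\ell}{q}\Bigr|\le C\bigl(1+\ell^2\varepsilon(p)\bigr).$$

*There is an even concave polynomial of degree at most $\ell$ with $\varepsilon(p)\le C\ell^{-2}$.*

*Proof.* A concave function $F$ on $[-1,1]$ with locally Lipschitz derivative can be approximated by a concave polynomial of degree at most $\ell$, with error at most $\mathrm{const}\cdot\ell^{-2}\operatorname{ess\,sup}(1-x^2)|F''(x)|$ [10]. Together with (2.3) and symmetrization, this proves the last assertion.

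For the other assertions we use Bernstein's telescoping argument. Choose $p_j$ of degree at most $2^j$ with $\varepsilon(p_j)\le C4^{-j}$, and let $2^J\le\ell<2^{J+1}$. Write

$$p=p_0+\sum_{j<J}(p_{j+1}-p_j)+(p-p_J).$$

Markov's inequality gives $\|Q''\|\le(\deg Q)^4\|Q\|$ for each term $Q$. Thus, with $\varepsilon=\varepsilon(p)$,

$$\|p''\|\le C\ell^2(1+\ell^2\varepsilon).\tag{2.4}$$

Suppose that $\ell^2\varepsilon\le1$, since otherwise the lower bound is trivial. Take the second difference at the points $E_0$, $E_0+x$, $E_0+2x$, with $x=\eta/\ell^2$. For small $\eta$, its absolute value for $\Psi$ is $(\ln2+o(1))x/q\ge x/2q$, by (2.2). For $p$ it is at most $2C\eta x$, by (2.4). Fixing $\eta\le1/(8Cq)$ small enough, we obtain $4\varepsilon\ge x/4q$. This is the lower bound.

At $E-E_0=\ell^{-2}$, the quotient defining $\beta_{fr}$ equals $(\ln\ell)/q+O(1+\ell^2\varepsilon)$, by (2.2). For larger $E$ it exceeds this value by at most $O(\ell^2\varepsilon)$, because $\Psi(E_0+x)/x$ decreases. For smaller $E$ it differs from this value by at most $\ell^{-2}\|p''\|$. Now (2.4) completes the proof. ∎

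A nonlinear concave polynomial is strictly concave, so it gives no jump of the internal energy. The false transition found in [1] can therefore be avoided. Freezing cannot, and for a fit of optimal order it moves to lower temperatures only logarithmically in the degree.

## 3. Arbitrary ferromagnet: n-vicinity method

In this Section, $N$ is finite and the couplings $T_{ij}\ge0$ are arbitrary. We assume only that $D^{(1)},\dots,D^{(k)}$ are known, and we put $K=k+1$.

### 3.1. Approximation of spectral density

Define

$$Z_n=\sum_E D^{(n)}(E)\,e^{-\beta N(E-E_0)},\qquad P(z)=\sum_{n=0}^N Z_nz^n .$$

Then $f(\beta,h)=\beta E_0-h-N^{-1}\ln P(e^{-2h})$. By the Lee–Yang theorem [3], all zeros of $P$ lie on the unit circle. Let $\mu$ be the even probability distribution of their arguments, and let $c_j=\int\cos j\theta\,d\mu$. Then $N^{-1}\ln P(z)=-\sum_{j\ge1}c_jz^j/j$, so the known vicinities determine $c_1,\dots,c_k$ through

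$$c_j=-\frac jNZ_j-\sum_{i=1}^{j-1}c_iZ_{j-i}.\tag{3.1}$$

The first vicinity also determines the collection of numbers $T_i=\sum_jT_{ij}$, because flipping spin $i$ costs the energy $2T_i$. We introduce

$$S_k(h)=\sinh2Kh+2\sum_{j=1}^kc_j\sinh2(K-j)h,$$

$$M_k^-(h)=\frac{S_k(h)}{2\cosh^2Kh},\qquad M_k^+(h)=\min\Bigl\{\frac1N\sum_i\tanh(h+\beta T_i),\ \inf_{t>h}\frac{S_k(t)}{2\sinh^2Kt}\Bigr\}.\tag{3.2}$$

The approximations of the free energy and of the exponent are

$$f_k^\pm(\beta,h)=\beta E_0-h-\int_h^\infty[1-M_k^\pm(t)]\,dt,\qquad \Psi_k^\pm(E)=\inf_{\beta\ge0}[\beta E-f_k^\mp(\beta,0)].\tag{3.3}$$

They contain no adjustable parameter.

### 3.2. Free energy

**Theorem 2.** *For every ferromagnet, every $k\ge1$ and all $\beta,h\ge0$,*

$$f_k^-\le f\le f_k^+,\qquad f_k^+-f_k^-\le\frac{1-\tanh Kh}{K}\le\frac1{k+1}.$$

*Consequently $\Psi_k^-\le\Psi\le\Psi_k^+\le\Psi_k^-+1/(k+1)$ on $[E_0,0]$.*

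*Proof.* For $h>0$ the magnetization is

$$M(h)=-\partial_hf=\int\Pi_h\,d\mu,\qquad \Pi_h(\theta)=\sum_{j\in\mathbb Z}e^{-2|j|h}e^{ij\theta}>0 .$$

The exact free energy is given by the first formula in (3.3), with $M$ in place of $M_k^\pm$.

Consider the function $(\cosh2Kh-\cos K\theta)\,\Pi_h(\theta)$. Its Fourier coefficient with index $j\ge0$ is

$$e^{-2jh}\cosh2Kh-\tfrac12e^{-2|j-K|h}-\tfrac12e^{-2(j+K)h}.$$

This equals $\sinh2(K-j)h$ for $j<K$ and vanishes for $j\ge K$. Hence

$$S_k(h)=\int(\cosh2Kh-\cos K\theta)\,\Pi_h(\theta)\,d\mu .\tag{3.4}$$

Since $|\cos K\theta|\le1$ and $\Pi_h>0$, we obtain

$$2M(h)\sinh^2Kh\le S_k(h)\le2M(h)\cosh^2Kh .\tag{3.5}$$

The right inequality gives $M_k^-\le M$.

The function $M$ is nondecreasing, because $f$ is concave in $h$. Moreover,

$$\langle s_i\rangle=\Bigl\langle\tanh\Bigl(h+\beta\sum_jT_{ij}s_j\Bigr)\Bigr\rangle\le\tanh(h+\beta T_i).$$

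With the left inequality in (3.5), these two facts give $M\le M_k^+$. Thus $f_k^-\le f\le f_k^+$.

Finally, (3.2) implies $M_k^+\le1$ and $M_k^-\ge M_k^+\tanh^2Kh$. Therefore

$$f_k^+-f_k^-=\int_h^\infty(M_k^+-M_k^-)\,dt\le\int_h^\infty\frac{dt}{\cosh^2Kt}=\frac{1-\tanh Kh}{K}.$$

Taking infima over $\beta$ gives the bounds for $\Psi$. ∎

The theorem also controls macroscopic vicinities. For $m=1-2n/N\ge0$, the exponent $\inf_{\beta,h\ge0}[\beta E-hm-f(\beta,h)]$ associated with $\Omega_n$ is enclosed in the same way, to within $1/(k+1)$.

### 3.3. Limit of accuracy

**Theorem 3.** *Let $k\ge2$. Suppose that a method receives $N$, $E_0$, the distributions $D^{(1)},\dots,D^{(k)}$, and also the first $k$ energy moments in every vicinity. If it encloses $f$, or $\Psi$, for all ferromagnets, then its worst-case width is at least $(\ln2)/(k+1)$.*

*At any fixed $\beta>\beta_c$ of the planar model, the worst-case width for $f$ is at least $c(\beta)/(k\ln k)$ for large $k$, even among disjoint unions of planar tori.*

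*Proof.* Compare $b$ disjoint periodic strips of length $K$ and width $W$ with one such strip of length $bK$. The case $W=1$ means a ring. For a strip of length $L$ we have $P(z)=\operatorname{tr}A^L$, where $A$ is the transfer matrix.

At $z=0$ the matrix $A$ has rank one and a nonzero eigenvalue. Let $\lambda_0$ be the continuation of this eigenvalue. The part of $A$ on the complementary invariant subspace is $O(z)$, so $P=\lambda_0^L+O(z^L)$. The polynomials of our two systems therefore agree up to order $z^k$ for all $\beta$. This means that their first $k$ vicinities have identical energy distributions.

At $\beta=0$ the matrix $A$ again has rank one. The same argument shows that the polynomials agree up to order $\beta^k$ for all $z>0$. Thus the first $k$ moments agree in every vicinity.

At $z=1$ and $\beta>0$, the eigenvalues $\lambda_0>\lambda_1\ge\dots$ are positive. As $b\to\infty$, the difference between the two free energies tends to

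$$\frac1{KW}\ln\sum_i(\lambda_i/\lambda_0)^K\ \ge\ \frac1{KW}\ln\bigl[1+(\lambda_1/\lambda_0)^K\bigr].$$

For rings, $\lambda_1/\lambda_0=\tanh\beta$, and the limit $\beta\to\infty$ gives $(\ln2)/K$. The values of $\Psi(E_0)$ are $(\ln2)/K$ and $(\ln2)/bK$, which gives the same bound for $\Psi$.

For planar tori with $\beta>\beta_c$, the quantity $1-\lambda_1/\lambda_0$ is exponentially small in $W$ [11]. A width $W$ of order $\ln K$ then makes $(\lambda_1/\lambda_0)^K\ge1/2$. ∎

## 4. Planar, cubic and higher-dimensional Ising models

### 4.1. Number of moments

**Theorem 4.** *For the hypercubic model in any dimension $d\ge1$, the first $r\ge3$ energy moments in the vicinities determine $f(\beta)$ and $\Psi(E)$ to within an interval of width less than $\min(d,\ln r)/r$, uniformly in $\beta$ and $E$.*

*Proof.* Put $k=\lfloor r/\min(d,\ln r)\rfloor\le r$ and take a torus of side $L>k+1$. A set of $n\le k$ flipped spins misses a lattice hyperplane in each direction, so we may regard it as a subset of $\mathbb Z^d$.

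If the set has $e$ internal bonds, then $N(E-E_0)=2(qn-2e)$. By the Loomis–Whitney inequality [12], it has at least $2dn^{1-1/d}$ boundary bonds. Hence

$$e\le dn(1-n^{-1/d})\le n\min(d,\ln n)\le r .$$

The energy in $\Omega_n$ thus takes values in a known set of $r+1$ points. The number of states $\binom Nn$ and the first $r$ moments determine $D^{(n)}$ through a Vandermonde system. Theorem 2 now gives a width of at most $1/(k+1)<\min(d,\ln r)/r$.

The coefficients $c_1,\dots,c_k$ involve only connected clusters of at most $k$ sites [9], so they do not depend on $L$. The bounds therefore persist as $N\to\infty$. ∎

That finitely many high-temperature coefficients determine each activity coefficient is classical; see [13]. In the limit $N\to\infty$ the formulas of Section 3.2 remain valid, with $\mu$ the limiting distribution of zeros.

### 4.2. Free energy and ground state

On a lattice we can find the leading term of the error exactly.

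**Theorem 5.** *For the hypercubic model with $d\ge2$ and $h=0$, uniformly in $\beta\ge0$,*

$$f_k^+-f=o(1/k),\qquad f-f_k^-=\frac{M_*(\beta)\ln2}{k+1}+o(1/k).$$

The proof is in the Appendix. It has two consequences.

- The rescaled width $K(f_k^+-f_k^-)/\ln2$ converges uniformly to the spontaneous magnetization, so it identifies the ordered phase.
- The largest width is asymptotic to $(\ln2)/K$, with the same constant as in Theorem 3.

As the working approximation we take the concave function $\Psi_k=\Psi_k^-$, continued evenly, and $f_k(\beta)=\min_E[\beta E-\Psi_k(E)]$. With $\varepsilon_k=\sup_\beta(f_k^+-f)$ we have

$$0\le\Psi-\Psi_k\le\varepsilon_k,\qquad 0\le f_k-f\le\varepsilon_k,\qquad \varepsilon_k=o(1/k).\tag{4.1}$$

The first entry of the minimum in (3.2) gives $f_k^+\le\beta E_0-\ln(1+e^{-2q\beta})$. Taking the Legendre transform, we find, with $y=x/2q$,

$$-y\ln y-(1-y)\ln(1-y)\le\Psi_k(E_0+x)\le\Psi(E_0+x).$$

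Both sides have the asymptotics (2.2). For every $k$, the function $\Psi_k$ therefore has the exact asymptotics (2.2), vanishes at $E_0$, and has infinite slope there. The system does not freeze at any finite $\beta$.

### 4.3. Derivatives and critical region

Let $F$ and $G$ be concave, let $F$ be differentiable, and let $|F-G|\le\varepsilon$. Comparing difference quotients shows that either one-sided derivative of $G$ satisfies

$$F'(u+\delta)-2\varepsilon/\delta\le G'(u)\le F'(u-\delta)+2\varepsilon/\delta .\tag{4.2}$$

We apply this first to $\Psi$ and $\Psi_k$, with $\delta=\sqrt{\varepsilon_k(E-E_0)}$. Using (2.3), we obtain

$$|\Psi_k'(E)-\Psi'(E)|\le C\sqrt{\frac{\varepsilon_k}{E-E_0}},\qquad E_0+4\varepsilon_k\le E\le0 .$$

Thus the inverse temperature converges at the rate $o(k^{-1/2})$, also at the critical energy.

The internal energy $U$ is continuous, monotone and bounded, hence uniformly continuous. By (4.2), $f_k'\to U$ uniformly in $\beta$ for every $d\ge2$.

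We approximate the energy variance $-f''$ by

$$V_k(\beta)=-\frac{f_k(\beta+\delta)-2f_k(\beta)+f_k(\beta-\delta)}{\delta^2},\qquad\delta=K^{-1/2}.$$

By (4.1), replacing $f_k$ by $f$ changes this expression by at most $2K\varepsilon_k\to0$. Hence $V_k\to-f''$ wherever $f''$ exists.

For the planar model, Onsager's solution [11] gives

$$-f''(\beta)=\frac8\pi\ln\frac1{|\beta-\beta_c|}+O(1)$$

near $\beta_c$, and $f''$ is bounded for the other $\beta\ge0$. Taking $\delta=(k\ln k)^{-1/2}$ in (4.2), we get

$$\sup_\beta|f_k'-U|=O\Bigl(\sqrt{(\ln k)/k}\Bigr).$$

Any jump of $f_k'$ is at most of this order.

The second difference of $f$ is the average of $f''$ against a triangular kernel of half-width $K^{-1/2}$. Therefore, uniformly for $0\le\beta\le1$,

$$V_k(\beta)=\frac8\pi\ln\frac1{|\beta-\beta_c|+K^{-1/2}}+O(1).$$

The maximum of $V_k$ on this interval lies within $O(k^{-1/2})$ of $\beta_c$ and has height $\frac4\pi\ln k+O(1)$. The method thus recovers the position, the kind and the logarithmic amplitude of the planar transition.

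## 5. Discussion and conclusions

Polynomials approximate the exponent of the spectral density with an error of exact order $\ell^{-2}$. Every fit of this accuracy freezes at $\beta=(\ln\ell)/q+O(1)$.

The restriction $q>16/3$ stated in [1] comes from the Gaussian ansatz. Formulas (3.1)–(3.3) apply to every ferromagnet, including those in one and two dimensions. Their guaranteed width is within a factor $1/\ln2\approx1.44$ of the best possible.

We have not determined the exact worst-case constant between $\ln2$ and 1. For $d\ge3$ we have proved uniform convergence of the internal energy, but without a rate. We have made no numerical comparisons, and for small $k$ the Gaussian approximation may well be more accurate. Our proofs require nonnegative couplings.

## Appendix

Here we prove Theorem 5. For $h>0$, the function $M(\beta,h)$ is continuous in $\beta\in[0,\infty]$. As $h\downarrow0$, it decreases to the continuous function $M_*(\beta)$. By Dini's theorem,

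$$\omega(h):=\sup_\beta[M(\beta,h)-M_*(\beta)]\to0\qquad(h\to0).\tag{A1}$$

**Upper bound $f_k^+$.** By (3.2) and (3.5), $M_k^+(h)\le M(t)\coth^2Kt$ for all $t\ge h>0$. Fix $a>0$. We use $t=a/K$ when $h\le a/K$ and $t=h$ otherwise. Integration over $h$ gives

$$0\le K(f_k^+-f)\le a\,\omega(a/K)+\frac a{\sinh^2a}+\coth a-1 .$$

Letting first $k\to\infty$ and then $a\to\infty$ proves the first assertion.

**Lower bound $f_k^-$.** Put $R_k(h)=\int\Pi_h\cos K\theta\,d\mu$, so that $|R_k|\le M\le1$. From (3.4),

$$K(f-f_k^-)=\int_0^\infty\frac{M(t/K)+R_k(t/K)}{2\cosh^2t}\,dt .\tag{A2}$$

To prove uniform convergence, it suffices to consider sequences $k\to\infty$, $\beta=\beta_k$, along which $M_*(\beta_k)$ tends to some limit $m$. By (A1), $M(t/K)\to m$ for every $t>0$.

Extend $\mu$ periodically to the real line. Let $\rho_k$ be $K$ times its image under the map $x=K\theta$. Since $\Pi_h(\theta)=\sum_{j\in\mathbb Z}4h/[4h^2+(\theta+2\pi j)^2]$, we have

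$$M(t/K)=\int\frac{4t\,d\rho_k(x)}{4t^2+x^2},\qquad R_k(t/K)=\int\frac{4t\cos x\,d\rho_k(x)}{4t^2+x^2}.$$

Setting $t=1/2$ shows that the even measures $d\rho_k/(1+x^2)$ have mass at most $1/2$. Any weak limit $\sigma$ of these measures on $\mathbb R\cup\{\infty\}$ satisfies

$$\int\frac{4t(1+x^2)}{4t^2+x^2}\,d\sigma=m\qquad\text{for all }t>0 .$$

By uniqueness of the Stieltjes transform, $d\sigma=m\,dx/[2\pi(1+x^2)]$, with no mass at infinity. Integrals of bounded continuous functions on $\mathbb R$ therefore converge, and

$$R_k(t/K)\to\frac m{2\pi}\int\frac{4t\cos x}{4t^2+x^2}\,dx=me^{-2t}.$$

By dominated convergence, the integral (A2) tends to

$$m\int_0^\infty\frac{1+e^{-2t}}{2\cosh^2t}\,dt=m\int_0^\infty(1-\tanh t)\,dt=m\ln2 .$$

This proves the second assertion. ∎
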